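\documentclass{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\F}{{\mathbb F}_2}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\pagestyle{plain}

\title{Connected Components in the Distance Graphs of Boolean Bent Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
The graph of minimal distances joins two bent functions in $n$ variables if they differ in exactly $2^{n/2}$ points.
Kolomeec asked whether this graph becomes connected once its isolated vertices are deleted. The answer is shown to be
negative for every even $n\geq 12$: at least $(2^{n/2-5})!$ components contain an edge. Much longer edges do not help.
If all pairs at distance at most $d$ are joined, where $2^{n/2}\leq d\leq 2^{9n/16}/(18n)$, then the number of
components with an edge is still doubly exponential in $n$. Moreover, there exist bent functions whose distance to every
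other bent function exceeds $2^{9n/16}/(8(n+1))$. The proofs rest on a criterion under which all but one of the blocks
in a concatenation of Maiorana-McFarland type stay unchanged throughout a connected component.
\end{abstract}

\section{Introduction}
 \label{sec:intro}
Bent functions, which go back to Rothaus \cite{Ro76} and Dillon \cite{Di74}, are the Boolean functions with a flat Walsh
spectrum. Their supports are the Hadamard difference sets in elementary abelian $2$-groups, and they play a central role
in coding theory and symmetric cryptography (see \cite{Ca21}). In the absence of a classification, a standard way to
obtain further bent functions is to alter a known one on a small set of inputs. Carlet's class $\mathcal D$ \cite{Ca94}
arises like this. It is natural to ask how much of the set of all bent functions can be reached by repeating such steps.

Let $n=2m$. For a real-valued function $\rho$ on $\F^n$, put
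\[\widehat\rho(u)=\sum_{x\in\F^n}\rho(x)(-1)^{u\cdot x},\qquad \|\rho\|_1=\sum_{x\in\F^n}|\rho(x)|,\qquad
\|\rho\|_A=2^{-n}\sum_{u\in\F^n}|\widehat\rho(u)|\enspace.\]
The inversion formula gives $|\rho(x)|\leq\|\rho\|_A$ for all $x$. The {\em Walsh transform} of $f:\F^n\to\F$ is
$W_f=\widehat{(-1)^f}$, and $f$ is {\em bent} if $W_f$ takes only the values $\pm 2^m$. We write $\dist(f,f')$ for the
Hamming distance and call affine subspaces {\em flats}. A bent function is {\em weakly normal} if it is affine (possibly
constant) on some flat of dimension $m$.

The Maiorana-McFarland class $\cM$ consists of the bent functions $x\cdot\pi(y)+h(y)$, where $x,y\in\F^m$, $\pi$ is a
permutation of $\F^m$ and $h$ is arbitrary. Two functions are {\em EA-equivalent} if one is obtained from the other by
an invertible affine change of variables and the addition of an affine function. The closure of $\cM$ under
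EA-equivalence is denoted $\cM^\#$. It contains all quadratic bent functions, and all its members are weakly normal.

\begin{definition}
For real $d\geq 2^m$, the {\em distance graph} $G_n(d)$ has the bent functions in $n$ variables as vertices, with $f$
and $f'$ adjacent if $0<\dist(f,f')\leq d$. The {\em graph of minimal distances} is $G_n=G_n(2^m)$. A connected
component is {\em nontrivial} if it has more than one vertex.
\end{definition}

The name of $G_n$ is explained by the following result of Kolomeec and Pavlov. The sufficiency of the condition in it is
due to Carlet \cite{Ca94}.

\begin{proposition}[\cite{KoPa09,Ko17}]
 \label{pr:min}
Distinct bent functions in $2m$ variables are at distance at least $2^m$. If $f$ is bent and $|U|=2^m$, then the
function obtained by complementing $f$ on $U$ is bent if and only if $U$ is a flat on which $f$ is affine.
\end{proposition}

The graph $G_n$ was introduced by Kolomeec \cite{Ko15,Ko16,Ko17}. He proved that $G_2$, $G_4$ and $G_6$ are connected
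and that $\cM^\#$ induces a connected subgraph of $G_n$ for every $n$. The neighbours of Maiorana-McFarland functions
are studied further in \cite{KoBy25}. By Proposition~\ref{pr:min}, the isolated vertices of $G_n$ are the bent functions
that are not weakly normal. Such functions were found for $n\geq 14$ by Canteaut, Daum, Dobbertin and Leander
\cite{CDDL06} and for $n=10,12$ by Leander and McGuire \cite{LeMc09}, while there are none for $n=8$ \cite{GLP25}.
Kolomeec left open whether isolated vertices are the only obstruction, that is, whether $G_n$ is connected after they
are deleted (see \cite{Ko16,Ko17}). A positive answer would mean that every weakly normal bent function is obtained from
a quadratic one by successive complementations on $m$-dimensional flats.

Less is known for $d>2^m$. A distance between distinct bent functions that is smaller than $2^{m+1}$ has the form
$2^{m+1}-2^t$ (see Potapov \cite{Po12}), so an isolated vertex of $G_n$ is at distance at least $\frac32\cdot 2^m$ from
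the other vertices. To our knowledge, no bent functions were known to be farther than a constant multiple of $2^m$ from
all the others. In this paper, we answer Kolomeec's question in the negative for all even $n\geq 12$. We also show that
both isolated vertices and a multitude of nontrivial components persist for $d$ as large as $2^{(9/16-o(1))n}$.

The remaining sections are arranged as follows. Section~\ref{sec:crit} contains a criterion for a set of concatenations
to be a union of components of $G_n(d)$. In Section~\ref{sec:min}, we apply it to $G_n$. In Section~\ref{sec:rigid}, we
show that indirect sums of random Maiorana-McFarland functions are far from all other bent functions, and in fact have a
stronger property that we call rigidity. In Section~\ref{sec:gen}, these functions are combined with the criterion to
treat $G_n(d)$.

\section{Proving That a Set of Concatenations Is Closed under Adjacency}
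 \label{sec:crit}
In this section, we compare a concatenation of bent functions with an arbitrary bent function and find conditions that
confine their difference to a single block.

Let $m=k+l$ with $k,l\geq 1$. We use Carlet's extension \cite{Ca04a} of the Maiorana-McFarland construction,
\begin{equation}
 \label{eq:conc}
f(x,y,z)=x\cdot\pi(y)+g_y(z),\qquad x,y\in\F^k,\ z\in\F^{2l}\enspace,
\end{equation}
where $\pi$ is a permutation of $\F^k$ and the $g_y$ are Boolean functions. Summing over $x$ first, we get
\begin{equation}
 \label{eq:W_conc}
W_f(\pi(y),v,w)=2^k(-1)^{v\cdot y}\,W_{g_y}(w)\enspace.
\end{equation}
Hence $f$ is bent if and only if all $g_y$ are bent.

For any two bent functions $f$ and $f'$ in $n$ variables, the function $r=\frac12\big((-1)^f-(-1)^{f'}\big)$ satisfies
\begin{equation}
 \label{eq:diff}
r\in\{0,(-1)^f\}\quad\mbox{and}\quad\widehat r\in\{0,W_f\}\quad\mbox{pointwise},\qquad\|r\|_1=\dist(f,f')\enspace.
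\end{equation}
The condition on $\widehat r$ holds because $W_{f'}(u)=\pm W_f(u)$ for every $u$. The next definition retains only the
signs in (\ref{eq:diff}), since these are inherited by the blocks of a concatenation.

\begin{definition}
 \label{de:rigid}
Let $g$ be a bent function on $\F^{2l}$. A function $\rho:\F^{2l}\to\mathbb Z$ is {\em compatible} with $g$ if
\[(-1)^{g(z)}\rho(z)\geq 0\quad\mbox{and}\quad W_g(w)\widehat\rho(w)\geq 0\qquad\mbox{for all }z,w\in\F^{2l}\enspace.\]
We call $g$ {\em $d$-rigid} if $\|\rho\|_1>d$ for every nonzero $\rho$ compatible with $g$.
\end{definition}

By (\ref{eq:diff}), a $d$-rigid function is at distance more than $d$ from every other bent function.

\begin{lemma}
 \label{le:block}
Let $f$ be a bent function of the form (\ref{eq:conc}) and let $f'$ be any bent function in $n$ variables. For
$y\in\F^k$, let $d_y$ be the number of pairs $(x,z)$ with $f(x,y,z)\neq f'(x,y,z)$.
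\begin{enumerate}
\item[(i)] For every $y$, there is a function $\rho_y$ compatible with $g_y$ such that $\|\rho_y\|_1=d_y$.
\item[(ii)] If $d_y=0$ for all $y\neq 0$, then $f'$ is obtained from (\ref{eq:conc}) by replacing $g_0$ with a bent
    function $g_0'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $r$ as in (\ref{eq:diff}) and define
\[\rho_y(z)=\sum_{x\in\F^k}(-1)^{x\cdot\pi(y)}r(x,y,z)=(-1)^{g_y(z)}\,\#\{x\ |\ f(x,y,z)\neq f'(x,y,z)\}\enspace.\]
This function is integer-valued, $(-1)^{g_y}\rho_y\geq 0$ and $\|\rho_y\|_1=d_y$. By the orthogonality of characters,
\[2^k\widehat{\rho_y}(w)=\sum_{v\in\F^k}(-1)^{v\cdot y}\,\widehat r(\pi(y),v,w)\enspace.\]
By (\ref{eq:W_conc}) and (\ref{eq:diff}), each term of this sum equals $0$ or $2^kW_{g_y}(w)$. Thus
$W_{g_y}(w)\widehat{\rho_y}(w)\geq 0$, which proves (i).

Under the assumption of (ii), $r$ is supported on $y=0$, so $\widehat r(u,v,w)$ does not depend on $v$. If $u=\pi(y)$
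with $y\neq 0$, then $W_f(u,v,w)$ takes both signs as $v$ varies, and (\ref{eq:diff}) forces $\widehat r(u,v,w)=0$.
Therefore, $\widehat r$ is supported on $u=\pi(0)$. This means that $r$ is the product of $(-1)^{x\cdot\pi(0)}$ and a
function of $(y,z)$. In particular, whether $f$ and $f'$ differ at $(x,0,z)$ depends on $z$ only. So $f'$ has the form
(\ref{eq:conc}) with $g_0$ replaced by some $g_0'$, and $g_0'$ is bent by (\ref{eq:W_conc}).\qed
\end{proof}

At the minimal distance, we can argue with flats. The following lemma is in the spirit of the results of
\cite{CDDL06,CDL04} on the normality of direct sums. Here the functions $g_y$ may differ from each other, and we need a
conclusion about every block that the flat meets.

\begin{lemma}
 \label{le:flat}
Let $f$ be a bent function of the form (\ref{eq:conc}) that is affine on an $m$-dimensional flat $U$. Then $g_y$ is
weakly normal for every $y$ that occurs as the second coordinate of a point of $U$.
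\end{lemma}

\begin{proof}
Let $Y$ be the projection of $U$ to the second coordinate and let $e=\dim Y$. Let $L$ be the linear subspace parallel to
$U$ and put $X=\{a\in\F^k\ |\ (a,0,0)\in L\}$. For $a\in X$, the derivative
\[f(x+a,y,z)+f(x,y,z)=a\cdot\pi(y)\]
is constant on $U$. Hence the $2^e$ elements of $\pi(Y)$ lie in one coset of $X^{\bot}$, and so $\dim X\leq k-e$.

Fix $y\in Y$. The points of $U$ with second coordinate $y$ form a flat $U_y$ of dimension $m-e$. Its projection $Z_y$ to
the third coordinate is a flat of dimension $m-e-\dim X\geq m-k=l$. The function $g_y(z)=f(x,y,z)+x\cdot\pi(y)$ is
affine on $U_y$. Composing it with an affine right inverse of the projection $U_y\to Z_y$, we see that $g_y$ is affine
on $Z_y$.\qed
\end{proof}

\begin{theorem}
 \label{th:crit}
Let $d\geq 2^m$. Fix a permutation $\pi$ and bent functions $g_y$ for all $y\neq 0$. Assume that one of the following
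holds:
\begin{enumerate}
\item[(i)] $d=2^m$ and none of these $g_y$ is weakly normal;
\item[(ii)] all these $g_y$ are $d$-rigid.
\end{enumerate}
Then the map $g_0\mapsto f$ given by (\ref{eq:conc}) is an isomorphism of $G_{2l}(2^{-k}d)$ onto a union of connected
components of $G_n(d)$.
\end{theorem}

\begin{proof}
The map multiplies distances by $2^k$, so it is an isomorphism onto an induced subgraph. It remains to show that every
neighbour $f'$ of a function $f$ in the image belongs to the image. By Lemma~\ref{le:block}~(ii), it suffices to prove
that $d_y=0$ for all $y\neq 0$.

In case (i), Proposition~\ref{pr:min} shows that $f$ and $f'$ differ exactly on an $m$-dimensional flat on which $f$ is
affine. By Lemma~\ref{le:flat}, all points of this flat have $y=0$. In case (ii), Lemma~\ref{le:block}~(i) provides a
function $\rho_y$ compatible with $g_y$ such that $\|\rho_y\|_1=d_y\leq d$. For $y\neq 0$, rigidity gives $\rho_y=0$ and
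hence $d_y=0$.\qed
\end{proof}

\section{Components of the Distance Graph (case $d=2^{n/2}$)}
 \label{sec:min}
In this section, we answer Kolomeec's question. Theorem~\ref{th:crit} puts no restriction on the bent function $g_0$.
So one block can supply edges while the other blocks label the component.

\begin{theorem}
 \label{th:min}
For every even $n\geq 12$, the graph $G_n$ has at least $(2^{n/2-5})!$ nontrivial components that are disjoint from
$\cM^\#$. In particular, $G_n$ stays disconnected when its isolated vertices are deleted.
\end{theorem}

\begin{proof}
By \cite{LeMc09}, there exists a bent function $g$ in $10$ variables that is not weakly normal. In particular, $g$ is
not quadratic. Take $l=5$ and $k=m-5\geq 1$ in (\ref{eq:conc}). Put $g_y=g$ for $y\neq 0$ and
$g_0(z_1,z_2)=z_1\cdot z_2$ with $z_1,z_2\in\F^5$. For a permutation $\pi$ of $\F^k$, let $C_\pi$ be the component of
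$G_n$ that contains the resulting function.

By Theorem~\ref{th:crit}~(i), $C_\pi$ is isomorphic to the component of $g_0$ in $G_{10}$. The latter is nontrivial by
Proposition~\ref{pr:min}, since $g_0$ vanishes on the flat $z_2=0$. The same theorem shows that every $f\in C_\pi$
satisfies
\begin{equation}
 \label{eq:frozen}
f(x,y,z)=x\cdot\pi(y)+g(z)\qquad\mbox{whenever }y\neq 0\enspace.
\end{equation}
Two distinct permutations differ in at least two points, hence in some $y\neq 0$. Thus the $(2^k)!$ components $C_\pi$
are distinct.

By (\ref{eq:frozen}), each $f\in C_\pi$ has $g$ as a restriction to a flat, so $C_\pi$ contains no quadratic function.
Since $\cM^\#$ contains the quadratic bent functions and induces a connected subgraph \cite{Ko16}, it is disjoint from
$C_\pi$.\qed
\end{proof}

\begin{note}
The binary logarithm of the bound in Theorem~\ref{th:min} is $(\frac1{64}-o(1))\,n2^{n/2}$. For comparison, Haugland's
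lower bound \cite{Ha25} on the logarithm of the number of all bent functions is $(1-o(1))\,n2^{n/2}$.
\end{note}

\begin{note}
The dimensions $n=8$ and $n=10$ remain undecided. Theorem~\ref{th:crit}~(i) does not apply to them, because all bent
functions in at most $8$ variables are weakly normal \cite{GLP25}.
\end{note}

\section{Bent Functions That Are Far from All Other Bent Functions}
 \label{sec:rigid}
In this section, we construct $d$-rigid functions for $d$ exponentially larger than the minimal distance. A function
$\rho$ that violates rigidity has small norm $\|\rho\|_A$, and there are few integer-valued functions of small norm. On
the other hand, each of them is very unlikely to be compatible with a suitably chosen random bent function.

Let $l\geq 2$, $a=\lfloor l/2\rfloor$ and $b=\lceil l/2\rceil$. Write $z\in\F^{2l}$ as $z=(z',z'')$, where
$z'=(z_1,z_2)$ with $z_1,z_2\in\F^a$ and $z''=(z_3,z_4)$ with $z_3,z_4\in\F^b$. Given Boolean functions $h_1,h_2$ on
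$\F^a$ and $h_3,h_4$ on $\F^b$, consider the bent functions of Maiorana-McFarland type
\[p_i(z')=z_1\cdot z_2+h_i(z_i)\quad(i=1,2),\qquad p_j(z'')=z_3\cdot z_4+h_j(z_j)\quad(j=3,4)\enspace.\]
Their indirect sum, in the sense of Carlet \cite{Ca04b}, is $g=p_1+p_3+(p_1+p_2)(p_3+p_4)$. Explicitly,
\begin{equation}
 \label{eq:g}
\begin{split}
g(z)={}&z_1\cdot z_2+z_3\cdot z_4+h_1(z_1)+h_3(z_3)\\
&+\big(h_1(z_1)+h_2(z_2)\big)\big(h_3(z_3)+h_4(z_4)\big)\enspace.
\end{split}
\end{equation}
This function is bent. Indeed,
\[W_g(w',w'')=W_{p_1}(w')\frac{W_{p_3}(w'')+W_{p_4}(w'')}2+W_{p_2}(w')\frac{W_{p_3}(w'')-W_{p_4}(w'')}2\enspace,\]
where one of the two fractions is $0$ and the other is $\pm 2^b$. We need three lemmas.

\begin{lemma}
 \label{le:spread}
If $\rho$ is compatible with a function $g$ of the form (\ref{eq:g}), then $\|\rho\|_A=2^{-l}\|\rho\|_1$ and, for every
fixed $z'$ and every fixed $z''$, respectively,
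\begin{equation}
 \label{eq:spread}
\sum_{z''}|\rho(z',z'')|\leq 2^{-a}\|\rho\|_1,\qquad\sum_{z'}|\rho(z',z'')|\leq 2^{-b}\|\rho\|_1\enspace.
\end{equation}
\end{lemma}

\begin{proof}
Compatibility and Parseval's identity give
\[2^l\sum_w|\widehat\rho(w)|=\sum_w W_g(w)\widehat\rho(w)=2^{2l}\sum_z(-1)^{g(z)}\rho(z)=2^{2l}\|\rho\|_1\enspace,\]
which is the first claim. Now fix $z'$. Up to an additive constant, the function $z''\mapsto g(z',z'')$ equals $p_3$ or
$p_4$, so it is bent in $2b$ variables. By the inversion formula,
\begin{align*}
\sum_{z''}|\rho(z',z'')|&=\sum_{z''}(-1)^{g(z',z'')}\rho(z',z'')\\
&=2^{-2l}\sum_{w',w''}\widehat\rho(w',w'')(-1)^{w'\cdot z'}\sum_{z''}(-1)^{g(z',z'')+w''\cdot z''}\\
&\leq 2^b\|\rho\|_A=2^{-a}\|\rho\|_1\enspace.
\end{align*}
For fixed $z''$, the function $z'\mapsto g(z',z'')$ equals $p_1$ or $p_2$ up to a constant, and the second inequality
follows in the same way.\qed
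\end{proof}

The next lemma follows from the sampling argument of Bruck and Smolensky \cite{BrSm92}.

\begin{lemma}
 \label{le:count}
Let $K\geq 1$. The number of functions $\rho:\F^{2l}\to\mathbb Z$ with $\|\rho\|_A\leq K$ is at most
$2^{6K^2(2l+1)^2}$.
\end{lemma}

\begin{proof}
For such $\rho$, the function $\rho/K$ lies in the convex hull of the $2^{2l+1}$ signed characters
$z\mapsto\pm(-1)^{w\cdot z}$. Thus it is the expectation of a random signed character. Take $M=\lfloor
6K^2(2l+1)\rfloor$ independent copies $\chi_1,\dots,\chi_M$ of the latter. By Hoeffding's inequality \cite{Ho63}, for
every $z$,
\[\Pr\Big[\,\Big|\frac KM\sum_{i=1}^M\chi_i(z)-\rho(z)\Big|\geq\frac12\,\Big]\leq 2e^{-M/(8K^2)}<2^{-2l}\enspace,\]
since $M>8\ln 2\cdot K^2(2l+1)$. Hence, for some choice of $\chi_1,\dots,\chi_M$, the value $\rho(z)$ is the integer
nearest to $\frac KM\sum_i\chi_i(z)$ for all $z$ simultaneously. So $\rho$ is determined by a list of $M$ signed
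characters, and there are $2^{(2l+1)M}$ such lists.\qed
\end{proof}

From now on, all values of $h_1,\dots,h_4$ are independent uniformly random bits.

\begin{lemma}
 \label{le:prob}
Fix a nonzero $\rho:\F^{2l}\to\mathbb Z$ that satisfies (\ref{eq:spread}). The probability that $\rho$ is compatible
with the function (\ref{eq:g}) is at most $(3/4)^{\tau}$, where $\tau=\lceil 2^{(a-1)/2}\rceil$.
\end{lemma}

\begin{proof}
We choose $\tau$ points in the support of $\rho$ one after another, in a way that depends on $\rho$ only. Suppose that
$t$ points have been chosen, $0\leq t<\tau$, and let $A_i$ be the set of their $i$th coordinates, $i=1,\dots,4$. By
(\ref{eq:spread}), the sum of $|\rho(z)|$ over all $z$ with $z'\in A_1\times A_2$ or $z''\in A_3\times A_4$ is at most
\[t^2(2^{-a}+2^{-b})\|\rho\|_1\leq t^2\,2^{1-a}\|\rho\|_1<\|\rho\|_1\enspace.\]
Hence there is a point $z$ with $\rho(z)\neq 0$ such that $z_i\notin A_i$ for some $i\in\{1,2\}$ and $z_j\notin A_j$ for
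some $j\in\{3,4\}$. We take it as the next point.

The values of $g$ at the earlier points do not involve the two bits $\alpha=h_i(z_i)$ and $\beta=h_j(z_j)$. Condition on
all the other bits. By (\ref{eq:g}), $g(z)$ is then the sum of $\alpha\beta$ and an affine function of $(\alpha,\beta)$,
so it takes either value with probability at most $3/4$. Compatibility prescribes the value of $g$ at each of the $\tau$
chosen points, and the bound follows by multiplying the conditional probabilities.\qed
\end{proof}

\begin{theorem}
 \label{th:rigid}
Let $l\geq 2$ and
\[D_l=\frac{2^{9l/8}}{8(2l+1)}\enspace.\]
The function (\ref{eq:g}) is $D_l$-rigid with probability at least $1/2$, and there are at least $2^{2^{l/2}-1}$ bent
functions in $2l$ variables that are $D_l$-rigid. In particular, for every even $n\geq 4$, some bent function in $n$
variables is at distance more than $2^{9n/16}/(8(n+1))$ from every other bent function.
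\end{theorem}

\begin{proof}
Put $K=2^{-l}D_l$. Let $\cR$ be the set of nonzero functions $\rho:\F^{2l}\to\mathbb Z$ that satisfy $\|\rho\|_A\leq K$
and (\ref{eq:spread}). This set does not depend on $h_1,\dots,h_4$. By Lemma~\ref{le:spread}, if $g$ is not $D_l$-rigid,
then some $\rho\in\cR$ is compatible with $g$.

If $K<1$, then $\cR$ is empty, because $|\rho(z)|\leq\|\rho\|_A$. Let $K\geq 1$, so that $2^{l/8}\geq 40$.
Lemma~\ref{le:count} gives
\[\log_2|\cR|\leq 6K^2(2l+1)^2=\frac3{32}\,2^{l/4}\enspace.\]
Since $a\geq(l-1)/2$, we have $\tau\geq 2^{(l-3)/4}$ and therefore $\tau\log_2(4/3)\geq 0.24\cdot 2^{l/4}$. By
Lemma~\ref{le:prob}, the probability that $g$ is not $D_l$-rigid is at most
\[|\cR|\,(3/4)^{\tau}\leq 2^{-2^{l/4}/8}<1/2\enspace.\]

To count the rigid functions, condition on $h_1$ and $h_2$. According to the value of $h_1(0)+h_2(0)$, the function
$c\mapsto g(0,0,c,c)$ on $\F^b$ is the sum of a fixed function and either $h_3$ or $h_4$. So it is uniformly
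distributed, and $g$ coincides with any given function with probability at most $2^{-2^b}$. Hence at least
$2^{2^b-1}\geq 2^{2^{l/2}-1}$ distinct functions are $D_l$-rigid. The last claim follows from (\ref{eq:diff}) with
$l=n/2$.\qed
\end{proof}

\begin{note}
The distance in Theorem~\ref{th:rigid} exceeds $2^{n/2}$ for $n\geq 168$. We do not claim that the exponent $9/16$ is
optimal. For the functions (\ref{eq:g}) it cannot be raised above $3/4$. Indeed, changing $h_3(0)$ or changing $h_4(0)$
alters $g$ in at most $2^{2l-b}\leq 2^{3l/2}$ points, and at least one of these two changes gives a different function.
\end{note}

\section{Components of the Distance Graph (general case)}
 \label{sec:gen}
In this section, we use rigid functions as blocks in (\ref{eq:conc}). The range of $d$ in the following theorem is
nonempty for all even $n\geq 188$. In these dimensions it also gives a second answer to Kolomeec's question, one that
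does not rely on the example from \cite{LeMc09}.

\begin{theorem}
 \label{th:gen}
Let $n\geq 6$ be even and
\[2^{n/2}\leq d\leq\frac{2^{9n/16}}{18n}\enspace.\]
Then $G_n(d)$ has at least $2^{2^{(n-2)/4}-1}$ nontrivial components disjoint from $\cM^\#$, and at least
$2^{2^{(n-2)/4}-1}$ isolated vertices.
\end{theorem}

\begin{proof}
Take $k=1$, $l=m-1$ and the identity permutation $\pi$ in (\ref{eq:conc}). Since $8\cdot 2^{9/8}<18$, we have $d\leq
D_l$. By Theorem~\ref{th:rigid}, there are at least $2^{2^{(n-2)/4}-1}$ choices of a $d$-rigid function $g_1$ in $2l$
variables. None of them is quadratic, since a quadratic bent function has another bent function at distance $2^l<d$.

Let $g_0$ be a quadratic bent function and let $C$ be the component of $G_n(d)$ that contains the resulting function
(\ref{eq:conc}). As $d/2\geq 2^l$, the vertex $g_0$ is not isolated in $G_{2l}(d/2)$. By Theorem~\ref{th:crit}~(ii), $C$
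is nontrivial and every $f\in C$ satisfies $f(x,1,z)=x+g_1(z)$. Thus different choices of $g_1$ give different
components. Moreover, $C$ contains no quadratic function. Since $G_n$ is a subgraph of $G_n(d)$, it follows as in the
proof of Theorem~\ref{th:min} that $C$ is disjoint from $\cM^\#$.

Finally, take $g_0=g_1$. This vertex is isolated in $G_{2l}(d/2)$, so $xy+g_1(z)$ is isolated in $G_n(d)$ by
Theorem~\ref{th:crit}~(ii).\qed
\end{proof}

\begin{note}
EA-equivalence is given by a group of order at most $2^{(n+1)^2}$, which acts on $G_n(d)$ by automorphisms. For large
$n$, the nontrivial components in Theorems~\ref{th:min} and \ref{th:gen} therefore fall into doubly exponentially many
orbits. So the weakly normal bent functions cannot all be reached from a quadratic one even if arbitrary EA-equivalences
are allowed between the steps.
\end{note}

\end{document}
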